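# Recognizability of ω-synchronous relations by the pigeonhole principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergsträßer and Ganardi proved that deciding whether an ω-synchronous relation is ω-recognizable is NL-complete for deterministic parity automata and PSPACE-complete for Büchi automata. Their proof relies on a theorem of Löding and Spinrath about slender languages of representatives. We give a short, direct proof of the full theorem. One pigeonhole lemma replaces that machinery, and only textbook facts are cited.

## 1. Introduction

We identify a tuple of words of equal length, finite or infinite, with a word over the product alphabet. A relation $R\subseteq(\Sigma^\omega)^k$ is *ω-synchronous* if it is ω-regular as a language over $\Sigma^k$. It is *ω-recognizable* if it is a finite union of products $L_1\times\dots\times L_k$ of ω-regular languages. We write DPA for deterministic parity automaton and NBA for nondeterministic Büchi automaton.

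We reprove the main theorem of Bergsträßer and Ganardi on infinite words, together with the result on which it rests [2, Theorems 1 and 5]. Their results on deterministic multitape automata over finite words are independent of these and are not treated here.

**Theorem A.** *Deciding whether an ω-synchronous relation is ω-recognizable is NL-complete if the relation is given by a DPA, and PSPACE-complete if it is given by an NBA.*

**Theorem B.** *Given an NBA for the complement of an equivalence relation $E$ on $\Sigma^\omega$, it is NL-complete to decide whether $E$ has infinite index, that is, whether its complement has an infinite clique.*

In Theorem A the arity may be part of the input, and hardness holds already for binary relations.

### Previous work

For finite words, Carton, Choffrut and Grigorieff [6] proved decidability by a reduction to a finite-index problem. Barceló et al. [1] determined the complexity, and their proof was simplified in [3]. For infinite words, Löding and Spinrath [11] gave an algorithm that takes doubly exponential time for deterministic automata. The optimal bounds are from [2], and I know of no other proof of them.

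The proof of Theorem B in [2] has five steps.

1. Encode ultimately periodic words by finite words, and show that $E$ induces a synchronous relation on the codes [5, 11].
2. Form a regular language of representatives for this relation.
3. Apply the theorem of Löding and Spinrath [11, Lemmas 12 and 13]: $E$ has finite index exactly when certain factors of this language are *slender*, meaning that they have boundedly many words of each length.
4. Apply the structure theorem for non-slender regular languages to obtain cliques of one of two shapes.
5. Turn each shape into a pattern in the automaton.

The passage to Theorem A also uses a theorem of Cosmadakis, Kuper and Libkin [7].

### What is new

Lemma 2 below, followed by one use of transitivity, replaces steps 1–4. The two shapes of cliques give way to a single criterion, Theorem C, whose proof never complements or determinizes an automaton. The theorem of [7] is not needed.

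The idea is as follows. Among many inequivalent words, many begin and end alike. After pumping the common beginning and end, these words have the form $\cdots vv\,w\,xx\cdots$, where only $w$ varies. Suppose that sliding $w$ to the right never changes the class of the word. Then the automaton must compare an early $w$ on one track with a late $w'$ on the other. It finishes reading $w$ before it starts reading $w'$, so it can distinguish only boundedly many classes. Hence some slide does change the class, and this yields the pattern we test for.

From [2] we keep the three-loop pattern, the way it generates cliques, and the idempotent argument of their Lemma 6, which is our Lemma 1. The reduction in Section 5 follows [2, 6, 11]. All of these are proved here in full. Combining transitivity with a finite semigroup to count classes is an idea that also appears, in a different argument, in [10].

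### Facts used without proof

- The ω-regular languages are closed under Boolean operations and projection. Every nonempty one contains an ultimately periodic word [4, 16].
- From an NBA one can compute, in polynomial space, an exponentially large NBA for its complement [14].
- NL = coNL [8, 15] and NPSPACE = PSPACE [13].
- Over $\{0,1\}$, nonemptiness of DFAs is NL-complete [9], and universality of NFAs is PSPACE-complete [12].

## 2. The criterion

In Sections 2–4, $\mathcal A$ is an NBA over $\Sigma^2$ that accepts the complement of an equivalence relation $E$. It has state set $Q$, initial state $q_0$ and set of final states $F$.

A transition is *diagonal* if its label has the form $(a,a)$. A *slide* is a path

$$p\xrightarrow{(w,v)}q\xrightarrow{(x,w)}r,\qquad |v|=|w|=|x|>0,$$

such that $\mathcal A$ also has the loops

$$p\xrightarrow{(v,v)}p,\qquad q\xrightarrow{(x,v)}q,\qquad r\xrightarrow{(x,x)}r .$$

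A finite or infinite path is *special* if it is a concatenation of slides and diagonal transitions.

**Theorem C.** *$E$ has infinite index if and only if $\mathcal A$ has a special accepting run.*

*Proof of "if".* Cut the run into slides and diagonal transitions, and fix $m$. For $0\le i\le m$, build an infinite word $\alpha_i$ by writing $a$ for each diagonal transition labelled $(a,a)$, and $v^iwx^{m-i}$ for each slide with words $v,w,x$. For $i<j$ we have

$$(v^iwx^{m-i},\;v^jwx^{m-j})=(v,v)^i\,(w,v)\,(x,v)^{j-i-1}\,(x,w)\,(x,x)^{m-j}.$$

So inserting loops into the given run produces an accepting run on $(\alpha_i,\alpha_j)$. Thus $\alpha_0,\dots,\alpha_m$ are pairwise inequivalent. As $m$ is arbitrary, $E$ has infinite index. ∎

## 3. Infinite index yields a special run

Call a finite path *marked* if one of its transitions enters $F$. To *replace* a path means to substitute a path that has the same first and last states and is marked if the original is.

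We use Büchi's congruence [4]. For $e,f\in(\Sigma^2)^*$, write $e\equiv f$ if every path labelled $e$ can be replaced by one labelled $f$, and conversely. This is compatible with concatenation. The class of $e$ is determined by which pairs of states are joined by a path labelled $e$, and which by a marked one. So the number $K$ of classes is finite. We need two standard properties.

**(P1)** If $e_i\equiv f_i$ for all $i$ and all these words are nonempty, then $\mathcal A$ accepts $e_1e_2\cdots$ if and only if it accepts $f_1f_2\cdots$. Indeed, an accepting run can be replaced piece by piece.

**(P2)** If $e=f^{K!}$, then $e\equiv e^j$ for all $j\ge1$. Indeed, $f^i\equiv f^{i+d}$ for some $i<K$ and $1\le d\le K$, and $d$ divides $K!$.

A *sliding word* is a word of the form

$$(u\,v\,w\,x\,x\,x\,y,\;\;u\,v\,v\,v\,w\,x\,y)=(u,u)\,(v,v)\,(w,v)\,(x,v)\,(x,w)\,(x,x)\,(y,y),$$

where $|v|=|w|=|x|>0$ and both $v$ and $x$ are $K!$-th powers.

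**Lemma 1.** *Every path labelled by a sliding word can be replaced by a nonempty special path.*

*Proof.* Let $e$ be one of the three displayed factors $(v,v)$, $(x,v)$, $(x,x)$. It is a $K!$-th power, so by (P2) we can replace the subpath labelled $e$ by one labelled $e^{|Q|+2}$. Among the $|Q|+1$ states between consecutive copies of $e$, some state repeats and therefore carries a loop. Cut the subpath at one of these two occurrences. The loop and both halves are labelled by positive powers of $e$, so each can be replaced by a path labelled $e$. The subpath has now become $\cdot\xrightarrow{e}\cdot\xrightarrow{e}\cdot$, and its middle state carries a loop labelled $e$.

Doing this for all three factors gives a path

$$\cdot\xrightarrow{(uv,\,uv)}p\xrightarrow{(vwx,\,vvv)}q\xrightarrow{(xxx,\,vwx)}r\xrightarrow{(xy,\,xy)}\cdot$$

with loops labelled $(v,v)$ at $p$, $(x,v)$ at $q$ and $(x,x)$ at $r$. The part from $p$ to $r$ is a slide for the words $v^3,\ vwx,\ x^3$. The remaining transitions are diagonal. ∎

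The next lemma is the key step. Its bound $C$ does not depend on the length $\ell$.

**Lemma 2.** *Let $C=K|\Sigma|^{2K}$ and $\ell\ge2K$. The words in $\Sigma^\ell$ can be coloured with at most $C$ colours so that the following holds. Whenever $s$ and $t$ have the same colour, there are words $s',t',z$ of equal length such that*

$$(s',t')\equiv(s,t),\qquad (t',z)\equiv(s',z),\qquad (s',z)\text{ is a sliding word.}$$

*Proof.* Group the words by their first $K$ and last $K$ letters. There are $|\Sigma|^{2K}$ groups, so it suffices to colour each group $S$ with $K$ colours of its own.

The words of $S$ share their $K+1$ prefixes of length at most $K$. Two of these, $u$ and $uv$ with $v$ nonempty, satisfy $(u,u)\equiv(uv,uv)$. Likewise, two common suffixes of length at most $K$, say $y$ and $xy$ with $x$ nonempty, satisfy $(y,y)\equiv(xy,xy)$. Write each $s\in S$ as $uw_sy$. All the $w_s$ have the same length, and

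$$(s,t)\equiv(uv^iw_sx^jy,\;uv^iw_tx^jy)\qquad\text{for all }s,t\in S\text{ and }i,j\ge0.\tag{$*$}$$

We equalize lengths in two steps, both of which preserve $(*)$.

- Change $v,\ x$ to $v^{|x|\ell K!},\ x^{|v|\ell K!}$. Now $v$ and $x$ are $K!$-th powers, and $|v|=|x|\ge|w_s|$.
- Write $x=x_1x_2$ with $|w_sx_1|=|x|$, and change $w_s,\ x,\ y$ to $w_sx_1,\ x_2x_1,\ x_2y$. This preserves $(*)$ because $(w_sx_1)(x_2x_1)^j(x_2y)=w_sx^{j+1}y$. The new $x$ is a rotation of a $K!$-th power, so it is again a $K!$-th power.

Now $|v|=|w_s|=|x|$, and $u,v,x,y$ depend only on $S$. **Colour $s$ by the $\equiv$-class of $(w_s,v)$.** For $s,t$ of the same colour, put

$$\begin{array}{rcccccccc}
s'&=&u&v&w_s&x&x&x&y\\
t'&=&u&v&w_t&x&x&x&y\\
z&=&u&v&v&v&w_s&x&y.
\end{array}$$

Then $(s',t')\equiv(s,t)$ by $(*)$, and $(s',z)$ is a sliding word. The word $(t',z)$ differs from $(s',z)$ only in having the factor $(w_t,v)$ in place of the equivalent factor $(w_s,v)$. ∎

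*Proof of "only if" in Theorem C.* Suppose that $E$ has at least $m=C^2+1$ classes. The $m$-tuples of pairwise inequivalent words form a nonempty language over $\Sigma^m$. It is ω-regular, being the intersection of the languages obtained by running $\mathcal A$ on each pair of tracks. So it contains a word $gh^\omega$, and by unrolling we may assume $|g|,|h|\ge2K$.

Colour the tracks of $g$ and the tracks of $h$ by Lemma 2. Since $m>C^2$, two tracks of $gh^\omega$ receive the same pair of colours. These are inequivalent words $s_1s_2^\omega$ and $t_1t_2^\omega$ such that, for $i=1,2$, the words $s_i$ and $t_i$ have the same length and colour. Take $s_i',t_i',z_i$ from Lemma 2 and put

$$\alpha=s_1'(s_2')^\omega,\qquad\beta=t_1'(t_2')^\omega,\qquad\gamma=z_1z_2^\omega .$$

By (P1), $\mathcal A$ accepts $(\alpha,\beta)$, so $\alpha$ and $\beta$ are inequivalent. They cannot both be equivalent to $\gamma$, so $\mathcal A$ accepts $(\alpha,\gamma)$ or $(\beta,\gamma)$. By (P1) again, it accepts both or neither. Hence it accepts

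$$(\alpha,\gamma)=(s_1',z_1)\,(s_2',z_2)^\omega,$$

which is an infinite product of sliding words. Applying Lemma 1 to each piece of an accepting run gives a special accepting run. ∎

## 4. The upper bound in Theorem B

Consider the graph on $Q$ that has an edge $p\to r$ whenever there is a diagonal transition or a slide from $p$ to $r$. Mark the edge if that path can be chosen marked. A special accepting run exists if and only if a cycle through a marked edge is reachable from $q_0$. We guess the path and the cycle edge by edge.

To verify an edge $p\to r$ that comes from a slide, guess $q$ and place five pointers on $p,p,q,q,r$. Guess $v,w,x$ in parallel, one position at a time, and move the pointers along transitions reading, respectively,

$$(v,v),\quad(w,v),\quad(x,v),\quad(x,w),\quad(x,x).$$

After at least one step, check that the pointers are on $p,q,q,r,r$. One bit records whether the second or fourth pointer has entered $F$.

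The algorithm stores a constant number of states and letters. By Theorem C, it decides infinite index in NL. ∎

## 5. The upper bounds in Theorem A

Let $R\subseteq(\Sigma^\omega)^k$ be ω-synchronous. For $1\le j\le k$, write $\alpha\approx_j\beta$ if changing the $j$-th coordinate of a tuple from $\alpha$ to $\beta$ never affects membership in $R$. This is an equivalence relation.

From NBAs for $R$ and for its complement we obtain an NBA $\mathcal A_j$ for $\not\approx_j$. On input $(\alpha,\beta)$, it guesses the other $k-1$ coordinates and checks that one of the two resulting tuples is in $R$ and the other is not. Thus $\mathcal A_j$ is a union of two product automata, whose transitions come from pairs of transitions with labels that agree outside coordinate $j$. It is computable from the two NBAs in logarithmic space. In particular, $\approx_j$ is ω-regular.

**Lemma 3.** *$R$ is ω-recognizable if and only if $\approx_1,\dots,\approx_k$ all have finite index.*

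*Proof.* Suppose $R=\bigcup_{i=1}^nL_{i,1}\times\dots\times L_{i,k}$. Two words that belong to the same sets among $L_{1,j},\dots,L_{n,j}$ are $\approx_j$-equivalent. So $\approx_j$ has finite index.

Conversely, suppose that all the indices are finite. Changing one coordinate at a time shows that $R$ is a union of products of classes, and there are finitely many such products. It remains to show that each class of $\approx_j$ is ω-regular.

The class of an ultimately periodic word $\beta$ is ω-regular, since it is a projection of ${\approx_j}\cap(\Sigma^\omega\times\{\beta\})$. There are finitely many such classes, so the complement of their union is ω-regular. This complement contains no ultimately periodic word, so it is empty. Hence there are no other classes. ∎

To verify that $R$ is not ω-recognizable, guess $j$ and run the algorithm of Section 4 on $\mathcal A_j$, recomputing the bits of $\mathcal A_j$ on demand.

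Suppose $R$ is given by a DPA, which accepts when the largest priority seen infinitely often is even. Then NBAs for $R$ and for its complement are computable in logarithmic space. They guess an even (respectively odd) priority and a moment after which no larger priority occurs, and check that the guessed priority occurs infinitely often. So recognizability is in coNL = NL.

If $R$ is given by an NBA, then by [14] the automaton $\mathcal A_j$ has exponential size and is computable in polynomial space. The algorithm then runs in nondeterministic polynomial space, so recognizability is in PSPACE. ∎

## 6. The lower bounds

In [2] the lower bounds are inherited from the finite-word case [1, 3]. For completeness, we derive all three from one construction. For an ω-regular language $V\subseteq\Sigma^\omega$, let

$$E_V=\{(\alpha,\beta):\ \alpha=\beta\ \text{ or }\ \alpha,\beta\in V\}.$$

This is an equivalence relation, so for $R=E_V$ both $\approx_1$ and $\approx_2$ equal $E_V$. By Lemma 3,

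$$E_V\text{ is ω-recognizable}\iff E_V\text{ has finite index}\iff\Sigma^\omega\setminus V\text{ is finite}.$$

*NL-hardness.* Given a DFA for a language $L$ over $\Sigma=\{0,1\}$, let $V=\Sigma^\omega\setminus L\Sigma^\omega$. The complement of $V$ is finite exactly when $L$ is empty.

Make the final states of the DFA absorbing, run one copy on each track, and record in one bit whether the tracks have differed. Call a state *bad* if the bit is set and at least one copy is in a final state. A run never leaves the set of bad states, and it reaches that set exactly when the input is outside $E_V$. Giving bad states priority 1 and all others priority 0 yields a DPA for $E_V$. Making the bad states final yields an NBA for its complement. Both are computable in logarithmic space. Since NL = coNL, this proves NL-hardness in Theorems A and B.

*PSPACE-hardness.* Given an NFA for $L\subseteq\{0,1\}^*$, let $\Sigma=\{0,1,\#\}$ and $V=\{0,1\}^\omega\cup L\#\Sigma^\omega$. NBAs for $V$ and for $E_V$ are computable in logarithmic space. The complement of $V$ is $(\{0,1\}^*\setminus L)\#\Sigma^\omega$, which is finite exactly when $L=\{0,1\}^*$. So NFA universality reduces to ω-recognizability.

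This completes the proofs of Theorems A and B. ∎
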